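\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Inversions in fixed conjugacy classes]{Large deviations and a local limit theorem for inversions in fixed conjugacy classes of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

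\begin{abstract}
The known central limit theorems for descents, major indices and pattern counts in a conjugacy class of $S_n$ involve only fixed points and $2$-cycles. We determine what happens beyond the Gaussian scale. Our main result is an asymptotic formula for the number of permutations with a given cycle type and a given number of inversions. It gives the exponential order at all but countably many inversion densities. When the density of fixed points is bounded away from $1$, it is asymptotically exact at any distance $o(n^2)$ from the mean. The rate function determines the density of $k$-cycles for every $k$, and for $k\ge3$ these cycles first affect the count at distance $n^{2-1/k}$ from the mean. We also prove a large deviation principle for permutons in arbitrary conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

The relation between the cycles of a permutation and the order of its entries has a long history. In \cite{GR}, Gessel and Reutenauer enumerated permutations by cycle type and descent set, and in \cite{DMP}, Diaconis, McGrath, and Pitman found the cycle structure of a riffle shuffle. Fulman \cite{Fulman} obtained a generating function for descents, major index and cycle type. Much less is known about inversions. Edelman \cite{Edelman} studied the permutations with the fewest inversions for their number of cycles, and Gladkich and Peled \cite{GP} estimated cycle lengths when permutations are weighted by their inversions. However, we know of no usable formula for the number of permutations with a general cycle type and a prescribed number of inversions.

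\begin{definition}
An \textit{inversion} of $w\in S_n$ is a pair $i<j$ with $w(i)>w(j)$, and $\inv(w)$ is the number of inversions. We write $\cC_\lambda$ for the class of permutations having $\lambda_k$ cycles of length $k$ for each $k$, and $\Prob_\lambda$ for the uniform measure on it. The \textit{cycle densities} of $\lambda$ are $\alpha_k(\lambda)=k\lambda_k/n$. They form a point $\alpha(\lambda)$ of the set
\[
\Omega=\Big\{\alpha\in[0,1]^{\mathbb N}:\ \sum_k\alpha_k\le1\Big\},
\]
which is compact in the product topology. An integer $j$ is \textit{admissible} for $\lambda$ if $(-1)^j$ is the sign of the permutations in $\cC_\lambda$.
\end{definition}

At the Gaussian scale, conjugacy classes are well understood. Kim and Lee proved central limit theorems for descents in \cite{KimLee1}, and for descents jointly with the major index in \cite{KimLee2}. Their limits depend on $\alpha_1$ alone. Campion Loth et al.\ \cite{Loth} and Hamaker and Rhoades \cite{HR} studied moments of more general statistics. F\'eray and Kammoun \cite{FK} and Dubach \cite{Dubach} then proved asymptotic normality of all pattern counts, with parameters depending on $\alpha_1$ and $\alpha_2$. For inversions, the mean and the variance are $n^2x_\alpha$ and $n^3\sigma_\alpha^2$ to leading order, where
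\[
x_\alpha=\frac{(1-\alpha_1)(3+\alpha_1)}{12},\qquad
\sigma_\alpha^2=\frac{(1-\alpha_1^2)(5+\alpha_1)+\alpha_2(5+2\alpha_1+\alpha_1^2)}{180}.
\]

Large deviations of uniform permutations were obtained by Trashorras \cite{Trashorras}, Mukherjee \cite{Mukherjee}, and Kenyon et al.\ \cite{KKRW}, and Borga et al.\ \cite{BDMW} extended them to permutations sampled from a permuton. Guionnet and Kammoun \cite{GK} showed that large deviations are universal among conjugation-invariant permutations with few cycles.

Here we allow any number of cycles, and we estimate individual probabilities as well as tails. Since $|\cC_\lambda|=n!/\prod_k\lambda_k!\,k^{\lambda_k}$, the following theorem is an asymptotic enumeration of permutations by cycle type and inversions.

\begin{theorem}\label{thm:main}
The functions $J_\alpha:\bR\to[0,\infty]$, $\alpha\in\Omega$, defined by the variational formula \eqref{eq:J} have the following properties.
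\begin{enumerate}
\item $J_\alpha$ vanishes only at $x_\alpha$ and is monotone on either side of it. Suppose that $n\to\infty$, $\alpha(\lambda)\to\alpha$ and $j/n^2\to x$, with $j$ admissible. If $J_\alpha$ is continuous at $x$, as it is for all but countably many $x$, then
\[
\frac1n\log\Prob_\lambda[\inv=j]\to-J_\alpha(x).
\]
\item For each $\eta>0$ there is $c>0$ such that the following holds. Let $n\ge1/c$, let $\alpha=\alpha(\lambda)$ satisfy $\alpha_1\le1-\eta$, and let $j=n^2(x_\alpha+u)$ be admissible, with $|u|\le c$. Then
\[
\Prob_\lambda[\inv=j]=\frac{2}{\sigma_\alpha\sqrt{2\pi n^3}}\exp\Big\{-nJ_\alpha(x_\alpha+u)+\cO\big(|u|+n^{-1/2}\big)\Big\},
\]
where the implied constant depends only on $\eta$.
\end{enumerate}
\end{theorem}

Part (2) is a local theorem of the kind proved by Richter \cite{Richter} for independent summands. It is accurate up to a bounded factor in a window of width of order $n^2$, and asymptotically exact when $u\to0$. Outside this window we obtain only the exponential order.

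In contrast with the central limit theorems, the rate function sees cycles of every length.

\begin{theorem}\label{thm:rigid}
Let $\alpha,\alpha'\in\Omega$.
\begin{enumerate}
\item If $J_\alpha=J_{\alpha'}$ on a nondegenerate closed interval having $x_\alpha$ as an endpoint, then $\alpha=\alpha'$.
\item Let $k\ge3$, and suppose that $\alpha_i=\alpha_i'$ for $i<k$ and that $\alpha_1\le1-\eta$. Then, for $|u|\le c(\eta)$,
\[
J_{\alpha'}(x_\alpha+u)-J_{\alpha}(x_\alpha+u)=\frac{\alpha_k-\alpha_k'}{k}\,\gamma_k(\alpha_1)\Big(-\frac{u}{\sigma_\alpha^2}\Big)^k+\cO_{k,\eta}\big(|u|^{k+1}\big).
\]
Here $\gamma_k(a)\ge6^{-k}$ is the trace defined in Lemma \ref{lem:explicit}, and $\gamma_k(0)=6^{-k}$.
\end{enumerate}
\end{theorem}

Substituting Theorem \ref{thm:rigid}(2) into Theorem \ref{thm:main}(2) gives the scale on which each cycle length appears.

\begin{corollary}\label{cor:threshold}
Fix $k\ge3$ and $\eta>0$, and let $n\to\infty$. Suppose that $\cC_\lambda$ and $\cC_{\lambda'}$ are classes of $S_n$ with the same sign, that $\lambda_i=\lambda_i'$ for $i<k$, and that $|\lambda_k-\lambda_k'|\ge\eta n$. Let $j$ be admissible, with $j-n^2x_{\alpha(\lambda)}=o(n^2)$. Then
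\[
\frac{\Prob_\lambda[\inv=j]}{\Prob_{\lambda'}[\inv=j]}\to1
\quad\text{if and only if}\quad
j-n^2x_{\alpha(\lambda)}=o\big(n^{2-1/k}\big).
\]
\end{corollary}

For example, let $\lambda$ consist of an odd number of $k$-cycles, let $\lambda'$ be a single $n$-cycle, and let $j-n^2/4\sim y\,n^{2-1/k}$. Then the ratio tends to $\exp\{(-6y)^k/k\}$. The major index has the same distribution as $\inv$ on $S_n$, but it has no such hierarchy: its rate function depends on $\alpha_1$ alone (Proposition \ref{prop:maj}).

The proofs have three ingredients. The first is a large deviation principle which covers all classical pattern counts at once. Recall that a \textit{permuton} is a probability measure on $[0,1]^2$ with uniform marginals, and put $\mu_w=\frac1n\sum_i\delta_{(i/n,\,w(i)/n)}$.

\begin{theorem}\label{thm:permuton}
Suppose that $n\to\infty$ and $\alpha(\lambda)\to\alpha$. Under $\Prob_\lambda$, the measure $\mu_w$ satisfies a large deviation principle of speed $n$ in the weak topology. The rate function is the convex function $I_\alpha$ of \eqref{eq:I} on permutons, and is infinite elsewhere.
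\end{theorem}

We have $\alpha(\lambda)\to0$ exactly when $\lambda$ has $o(n)$ cycles. A uniform element of $S_n$ has $o(n)$ cycles outside an event of superexponentially small probability, so $I_0$ and $J_0$ are the rate functions for $S_n$. Theorem \ref{thm:rigid} therefore supplies a converse to universality results such as those of \cite{GK}: inversions have the same large deviations on $\cC_\lambda$ as on $S_n$ if and only if there are $o(n)$ cycles.

The second ingredient is an estimate for the moment generating function (m.g.f.) of a pattern count in a complex disc, with a bounded error in the exponent, uniformly over all classes. The third is a bound on the characteristic function of $\inv$ under an exponential tilt.

Section 2 proves Theorem \ref{thm:permuton}. Section 3 estimates the m.g.f.\ and finds its dependence on the cycle densities. Section 4 treats inversions and proves Theorems \ref{thm:main} and \ref{thm:rigid}.

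\section{A large deviation principle for permutons}

We use Dubach's construction \cite{Dubach} of a uniform element of $\cC_\lambda$. Fix $s\in\cC_\lambda$, let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and let $R(v)$ be the rank of $U_v$. Then $w=RsR^{-1}$ has law $\Prob_\lambda$. The points
\[
Z_v=(U_v,U_{s(v)}),\qquad 1\le v\le n,
\]
are in the same relative position as the points of the \textit{diagram} $\{(i,w(i))\}$ of $w$.

For a continuous function $f$ on $[0,1]^2$, let $K_f$ be the integral operator on $L^2[0,1]$ with kernel $e^f$. By Jentzsch's theorem, its spectral radius $\rho(f)$ is an algebraically simple eigenvalue, with a positive continuous eigenfunction. Define
\begin{align}
T_k(f)&=\int_{[0,1]^k}e^{f(x_1,x_2)+f(x_2,x_3)+\dots+f(x_k,x_1)}\rd x,\notag\\
\Phi_\alpha(f)&=\sum_{k\ge1}\frac{\alpha_k}{k}\log T_k(f)+\Big(1-\sum_{k\ge1}\alpha_k\Big)\log\rho(f),\notag\\
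I_\alpha(\nu)&=\sup_{f\in C([0,1]^2)}\Big\{\int f\rd\nu-\Phi_\alpha(f)\Big\}.\label{eq:I}
\end{align}
Different cycles of $s$ involve different variables $U_v$, and so
\begin{equation}\label{eq:linear}
\E\exp\Big\{\sum_vf(Z_v)\Big\}=\prod_kT_k(f)^{\lambda_k}=e^{n\Phi_{\alpha(\lambda)}(f)}.
\end{equation}

\begin{lemma}\label{lem:pressure}
We have $|\log T_k(f)-k\log\rho(f)|\le4\|f\|_\infty$. The function $\Phi_\alpha(f)$ is continuous in $\alpha$ and Gateaux differentiable in $f$.
\end{lemma}

\begin{proof}
By the eigenvalue equation, $|\log\rho(f)|\le\|f\|_\infty$, and the values of the positive eigenfunction differ by a factor of at most $e^{2\|f\|_\infty}$. Hence $\langle1,K_f^{k-1}1\rangle$ is within that factor of $\rho(f)^{k-1}$. Dropping the term $f(x_k,x_1)$ shows that it is within a factor $e^{\|f\|_\infty}$ of $T_k(f)$. This proves the inequality.

It follows that the series in
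\begin{equation}\label{eq:series}
\Phi_\alpha(f)=\log\rho(f)+\sum_{k\ge1}\frac{\alpha_k}{k}\log\frac{T_k(f)}{\rho(f)^k}
\end{equation}
converges uniformly in $\alpha$, which gives continuity. The function $t\mapsto k^{-1}\log T_k(f+tg)$ is smooth, with derivative bounded by $\|g\|_\infty$, so the series defining $\Phi_\alpha$ may be differentiated termwise. Finally, $\rho(f+tg)$ is analytic in $t$ because it is a simple isolated eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:permuton}]
An exponentially tight sequence in a locally convex Hausdorff space satisfies a large deviation principle whenever its limiting logarithmic m.g.f.\ is finite and Gateaux differentiable, and the rate function is the Legendre transform \cite[Corollary 4.6.14]{DZ}. The probability measures on $[0,1]^2$ form a compact subset of the space of signed measures. So \eqref{eq:linear} and Lemma \ref{lem:pressure} show that $L=\frac1n\sum_v\delta_{Z_v}$ satisfies a large deviation principle with rate function $I_\alpha$.

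Suppose that $I_\alpha(\nu)<\infty$. Testing \eqref{eq:I} with $f=g(x)-g(y)$, for which $\Phi_\alpha(f)=0$, shows that the two marginals of $\nu$ agree. Testing with $f=g(x)$, for which $\Phi_\alpha(f)=\log\int e^g$, shows that this marginal has finite relative entropy. In particular, it has a density $\psi$.

For any probability measure $\nu$, let $H$ be the distribution function of its first marginal, and let $\nu^*$ be the image of $\nu$ under $(x,y)\mapsto(H(x),H(y))$. Then $L^*=\mu_w$. If $I_\alpha(\nu)<\infty$, then $\nu^*$ is a permuton. The map $*$ is also continuous at such a $\nu$, since weak convergence to a continuous distribution function is uniform. Continuity at the points of finite rate suffices for the contraction principle \cite[Theorem 4.2.1 and the remarks after it]{DZ}. Thus $\mu_w$ satisfies a large deviation principle with rate function $\inf\{I_\alpha(\nu):\nu^*=\mu\}$. Every permuton is fixed by $*$, so it remains to prove that $I_\alpha(\nu^*)\le I_\alpha(\nu)$ when the latter is finite.

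Let $Q_\epsilon$ be convolution on $\bR/\mathbb Z$ with a positive, continuous, even approximate identity. Put $\psi_\epsilon=Q_\epsilon^2\psi$, and let $H_\epsilon$ be its distribution function on $[0,1]$. Then $H_\epsilon\to H$ uniformly, and Jensen's inequality gives
\[
\int\psi\log\psi_\epsilon\ge\int\psi\,Q_\epsilon\log(Q_\epsilon\psi)=\int(Q_\epsilon\psi)\log(Q_\epsilon\psi)\ge0.
\]
Given $f$, set $f_\epsilon(x,y)=f(H_\epsilon(x),H_\epsilon(y))+\log\psi_\epsilon(x)$. A change of variables gives $T_k(f_\epsilon)=T_k(f)$ for all $k$. Hence $\Phi_\alpha(f_\epsilon)=\Phi_\alpha(f)$ by Lemma \ref{lem:pressure}, and
\[
I_\alpha(\nu)\ge\liminf_{\epsilon\to0}\int f_\epsilon\rd\nu-\Phi_\alpha(f)\ge\int f\rd\nu^*-\Phi_\alpha(f).
\]
Taking the supremum over $f$ finishes the proof.
\end{proof}

Now fix a pattern $\tau\in S_d$ with $d\ge2$. Let $h(p_1,\dots,p_d)$ be the indicator that the points $p_1,\dots,p_d$ have distinct coordinates, are listed from left to right, and form the pattern $\tau$. The number of occurrences of $\tau$ in $w$ is
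\[
\occ(w)=\sum_{v_1,\dots,v_d}h(Z_{v_1},\dots,Z_{v_d})=n^d\int h\rd\mu_w^{\otimes d}.
\]
For $\tau=21$ this is $\inv(w)$. Define
\begin{equation}\label{eq:J}
J_\alpha(x)=\inf\Big\{I_\alpha(\mu):\ \mu\text{ is a permuton and }\int h\rd\mu^{\otimes d}=x\Big\},
\end{equation}
and put
\[
\Lambda_\alpha(z)=\max_x\{zx-J_\alpha(x)\},\qquad F_\lambda(z)=\log\E_\lambda e^{z\occ(w)/n^{d-1}}.
\]

\begin{corollary}\label{cor:ldp}
If $n\to\infty$ and $\alpha(\lambda)\to\alpha$, then $\occ/n^d$ satisfies a large deviation principle with rate function $J_\alpha$, and $F_\lambda(z)/n\to\Lambda_\alpha(z)$ for real $z$. If $\Lambda_\alpha$ is differentiable at $\beta$, then
\begin{equation}\label{eq:legendre}
J_\alpha(\Lambda_\alpha'(\beta))=\beta\Lambda_\alpha'(\beta)-\Lambda_\alpha(\beta).
\end{equation}
\end{corollary}

\begin{proof}
The map $\mu\mapsto\int h\rd\mu^{\otimes d}$ is bounded. It is continuous at every permuton, because permutons have atomless marginals. The first two claims follow from the contraction principle and Varadhan's lemma. For the last, any maximizer in the definition of $\Lambda_\alpha(\beta)$ is a subgradient at $\beta$, and so equals $\Lambda_\alpha'(\beta)$.
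\end{proof}

\section{Generating function of pattern counts}

We keep the pattern $\tau$ fixed and put $r_0=1/(12ed^2)$. The first aim of this section is to replace the convergence $F_\lambda/n\to\Lambda_\alpha$ by a uniform estimate in the complex plane.

\begin{proposition}\label{prop:uniform}
The functions $F_\lambda$ and $\Lambda_\alpha$ extend holomorphically to the disc $|z|<2r_0$. For all $\lambda$, all $\alpha\in\Omega$ and all $|z|\le r_0$,
\[
|\Lambda_\alpha(z)|\le|z|/r_0,\qquad |F_\lambda(z)-n\Lambda_{\alpha(\lambda)}(z)|\le2|z|/r_0.
\]
\end{proposition}

\begin{proof}
We use the following bound of F\'eray, M\'eliot, and Nikeghbali \cite[Section 9.3]{FMN}. Let $Y_1,\dots,Y_r$ be bounded by $1$ and have a dependency graph $G$, meaning that disjoint subfamilies joined by no edge are independent. Then the joint cumulant $\kappa(Y_1,\dots,Y_r)$ is at most $2^{r-1}$ times the number of spanning trees of $G$ in absolute value.

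Write $[n]=\{1,\dots,n\}$, and call $v,v'\in[n]$ \textit{neighbors} if $v'\in\{v,s(v),s^{-1}(v)\}$. This happens exactly when $Z_v$ and $Z_{v'}$ have one of the variables $U_i$ in common. By multilinearity, the $r$th cumulant of $\occ$ is $\sum_{\bv}\kappa(\bv)$. The sum is over all arrays $\bv=(v_{i,a})$ with $r$ rows, $d$ columns and entries in $[n]$, and $\kappa(\bv)$ is the joint cumulant of the $r$ variables $h(Z_{v_{i,1}},\dots,Z_{v_{i,d}})$. Join two cells of $\bv$ if their entries are neighbors, and call the resulting connected components the \textit{blocks} of $\bv$. Joining two rows when they contain joined cells gives a dependency graph.

A \textit{skeleton} is a tree on the set of rows, together with a triple $(a,a',t)\in[d]^2\times\{0,\pm1\}$ for each edge $i<i'$. An array \textit{fits} the skeleton if $v_{i',a'}=s^t(v_{i,a})$ for every edge. There are $r^{r-2}(3d^2)^{r-1}$ skeletons, and the cumulant bound gives
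\begin{equation}\label{eq:skeleton}
|\kappa(\bv)|\le2^{r-1}\cdot\#\{\text{skeletons that }\bv\text{ fits}\}.
\end{equation}
The constraints of a skeleton form a forest on the cells, with $m=r(d-1)+1$ components. An array that fits it is specified by choosing one entry freely in each component, so there are exactly $n^m$ such arrays. Using $r^r\le e^rr!$, we obtain
\begin{equation}\label{eq:cumulant}
\frac{|F_\lambda^{(r)}(0)|}{n}=\frac1{n^m}\Big|\sum_{\bv}\kappa(\bv)\Big|\le(6d^2r)^r\le\frac{r!}{(2r_0)^r}.
\end{equation}
Hence $F_\lambda$ is holomorphic for $|z|<2r_0$, and $|F_\lambda(z)|/n\le|z|/r_0$ for $|z|\le r_0$. Every $\alpha\in\Omega$ is a limit of densities $\alpha(\lambda)$ with $n\to\infty$. By Corollary \ref{cor:ldp} and Vitali's theorem, $\Lambda_\alpha$ has the same two properties, and all derivatives of $F_\lambda/n$ converge to those of $\Lambda_\alpha$.

For the second inequality, we compare $\lambda$ with the cycle type $N\lambda$ which has $N\lambda_k$ cycles of length $k$. It has the same densities as $\lambda$, and it is represented by $s\times\mathrm{id}$ on $[n]\times[N]$. Call an array \textit{generic} if it fits some skeleton and has exactly $m$ blocks, and let
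\[
\Sigma_r(\lambda)=n^{-m}\sum_{\bv\text{ generic}}\kappa(\bv).
\]
If $\bv$ fits a given skeleton and is not generic, then two cells in different components of the forest have neighboring entries. There are at most $3(rd)^2n^{m-1}$ such arrays.

Now consider an array $\tilde\bv$ with entries in $[n]\times[N]$, and let $\bv$ be its projection to $[n]$. If $\tilde\bv$ fits a skeleton, so does $\bv$. Conversely, each $\bv$ fitting a given skeleton has $N^m$ lifts that fit it. By \eqref{eq:skeleton}, the arrays $\tilde\bv$ with non-generic projection contribute at most $(6d^2r)^rN^mn^{m-1}$ in absolute value.

If $\bv$ is generic, then $\kappa(\tilde\bv)=0$ unless the $[N]$-coordinate of $\tilde\bv$ is constant on each block of $\bv$. Indeed, otherwise $\tilde\bv$ has more than $m$ blocks and fits no skeleton. There are $N^m$ lifts which are constant on blocks. For each of them, the points have the same joint law as for $\bv$, so that $\kappa(\tilde\bv)=\kappa(\bv)$. Altogether,
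\begin{equation}\label{eq:cover}
\Big|\frac{F_{N\lambda}^{(r)}(0)}{Nn}-\Sigma_r(\lambda)\Big|\le\frac{r!}{n(2r_0)^r}\qquad\text{for every }N\ge1.
\end{equation}
Comparing $N=1$ with the limit $N\to\infty$ gives
\[
|F_\lambda^{(r)}(0)-n\Lambda_{\alpha(\lambda)}^{(r)}(0)|\le2\,r!\,(2r_0)^{-r},
\]
and we conclude by summing the Taylor series.
\end{proof}

Next, we find where each density first enters $\Lambda_\alpha$. Let $\mu_0$ be the mixture, with weights $\alpha_1$ and $1-\alpha_1$, of the uniform measures on the diagonal and on the square. Define the continuous function
\begin{equation}\label{eq:f}
f(p)=\sum_{a=1}^d\int h(p_1,\dots,p_{a-1},p,p_{a+1},\dots,p_d)\prod_{b\ne a}\mu_0(\mathrm{d}p_b).
\end{equation}
We use the same letter for the integral operator with kernel $f$. Let $\Pi$ be the orthogonal projection of $L^2[0,1]$ onto the constants, and put $A=(1-\Pi)f(1-\Pi)$. This operator depends only on $\tau$ and $\alpha_1$.

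\begin{proposition}\label{prop:first}
We have $\Lambda_\alpha'(0)=\int h\rd\mu_0^{\otimes d}$ and $\Lambda_\alpha''(0)=\partial_z^2\Phi_\alpha(zf)|_{z=0}$. If $k\ge2$ and $\alpha_i=\alpha_i'$ for all $i<k$, then
\[
\Lambda_\alpha(z)-\Lambda_{\alpha'}(z)=\frac{\alpha_k-\alpha_k'}{k}\tr(A^k)\,z^k+\cO_{k,d}\big(|z|^{k+1}\big),\qquad|z|\le r_0.
\]
\end{proposition}

\begin{proof}
We first prove the last formula with $\Phi_\alpha(zf)$ in place of $\Lambda_\alpha(z)$. For small complex $z$, we have $K_{zf}=\Pi+zf+\cO(|z|^2)$ in Hilbert--Schmidt norm. So $K_{zf}$ has a simple eigenvalue $\rho=1+\cO(|z|)$, with spectral projection $\Pi_z=\Pi+\cO(|z|)$, and both are holomorphic in $z$. Since
\[
(1-\Pi_z)\Pi(1-\Pi_z)=(\Pi-\Pi_z)\Pi(\Pi-\Pi_z)=\cO(|z|^2),
\]
the operator $B=(1-\Pi_z)K_{zf}(1-\Pi_z)$ equals $zA+\cO(|z|^2)$ in the same norm. For $i\ge2$,
\[
T_i(zf)=\tr K_{zf}^i=\rho^i+\tr B^i,\qquad|\tr B^i|\le\|B\|_{\mathrm{HS}}^i.
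\]
Thus \eqref{eq:series} converges uniformly in $\alpha$ and in small $z$, and
\begin{equation}\label{eq:phidiff}
\Phi_\alpha(zf)-\Phi_{\alpha'}(zf)=\frac{\alpha_k-\alpha_k'}{k}\tr(A^k)\,z^k+\cO\big(|z|^{k+1}\big).
\end{equation}

By \eqref{eq:cover}, $\Lambda_\alpha^{(r)}(0)$ is the limit of $\Sigma_r(\lambda)$ as $n\to\infty$ and $\alpha(\lambda)\to\alpha$. The \textit{shape} of an array records which of the relations $v'=v$ and $v'=s(v)$ hold between its entries. The shape determines $\kappa(\bv)$. A block with exactly $\ell$ distinct entries is either a whole $\ell$-cycle of $s$ or an arc in a longer cycle. Accordingly, it can be placed in
\[
n\alpha_\ell(\lambda)\qquad\text{or}\qquad n\big(1-\alpha_1(\lambda)-\dots-\alpha_\ell(\lambda)\big)
\]
ways. Requiring different blocks to contain no neighbors removes only $\cO_{r,d}(n^{m-1})$ placements. Therefore $\Lambda_\alpha^{(r)}(0)$ is the sum, over generic shapes, of $\kappa(\bv)$ times one factor $\alpha_\ell$ or $1-\alpha_1-\dots-\alpha_\ell$ for each block.

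Summing over the two possibilities for a one-cell block amounts to giving its point the law $\mu_0$. For $r=1$ all blocks are of this kind, which gives $\Lambda_\alpha'(0)$.

Let $r\ge2$. A generic array has $rd$ cells and $rd-(r-1)$ blocks, so no block has more than $r$ cells. The shapes in which every block has fewer than $r$ cells contribute a polynomial in $\alpha_1,\dots,\alpha_{r-1}$, and there are no such shapes when $r=2$.

In each remaining shape, one block has exactly one cell in every row, and all other blocks are single cells. The points of the single cells are independent of everything else. A joint cumulant involves only products of distinct variables, so these points may be integrated out row by row. Summing also over the column occupied by the large block in each row replaces $h$ by $f$. What remains is the corresponding expansion for the statistic $\sum_vf(Z_v)$, that is, the limit of $n^{-1}$ times its $r$th cumulant. By \eqref{eq:linear}, this limit is $\partial_z^r\Phi_\alpha(zf)|_{z=0}$.

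This proves the formula for $\Lambda_\alpha''(0)$. It also shows that $\Lambda_\alpha-\Lambda_{\alpha'}$ has the same Taylor coefficients as \eqref{eq:phidiff} through order $k$. Proposition \ref{prop:uniform} bounds the remainder.
\end{proof}

For comparison, we record the much simpler behavior of the major index $\maj(w)=\sum_{w(i)>w(i+1)}i$. This is not needed later.

\begin{proposition}\label{prop:maj}
Fix a real $z\ne0$ and let $q=e^{z/n}$. Uniformly in $\lambda$,
\[
\E_\lambda q^{\maj(w)}=e^{\cO_z(1)}\prod_{i=\lambda_1+1}^n\frac{1-q^i}{i(1-q)}.
\]
Consequently, if $\alpha_1(\lambda)\to a$, then $\maj/n^2$ satisfies a large deviation principle of speed $n$. Its rate function is the Legendre transform of $z\mapsto\int_a^1\log\frac{e^{zx}-1}{zx}\rd x$.
\end{proposition}

\begin{proof}
Let $\ell_k(q)=\frac1k\sum_{b\mid k}\mu(b)(1-q^b)^{-k/b}$, where $\mu$ is the M\"obius function. Letting $t\uparrow1$ in the generating function of \cite[Proposition 3.1]{KimLee2}, which is derived from \cite{Fulman}, gives the identity of rational functions
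\[
\sum_{w\in\cC_\lambda}q^{\maj(w)}=\prod_{i=1}^n(1-q^i)\prod_{k\ge1}\bigg(\frac1{\lambda_k!}\sum_{\sigma\in S_{\lambda_k}}\ \prod_{c\text{ a cycle of }\sigma}\ell_k(q^{|c|})\bigg).
\]
The factor for $k=1$ is $\prod_{i\le\lambda_1}(1-q^i)^{-1}$.

For $k\ge2$, put $g_{k,j}=k(1-q)^{kj}\ell_k(q^j)$ and $\delta=|1-q|=\cO_z(1/n)$. We may assume that $n$ is large. Since $|1-q^i|\ge\delta$, we have $g_{k,1}=1+\cO(\delta)$ and $|g_{k,j}|\le2\delta^{k(j-1)}$. The $k$th factor equals
\[
\frac{g_{k,1}^{\lambda_k}\,W_k}{\lambda_k!\,k^{\lambda_k}(1-q)^{k\lambda_k}},\qquad
W_k=\sum_{\sigma\in S_{\lambda_k}}\prod_c\frac{k^{|c|-1}g_{k,|c|}}{g_{k,1}^{|c|}}.
\]
A cycle $c$ has weight at most $(8k\delta^k)^{|c|-1}$ in absolute value, and the identity contributes $1$. Hence
\[
|W_k-1|\le\prod_{i<\lambda_k}(1+8ik\delta^k)-1\le e^{4k\lambda_k^2\delta^k}-1.
\]
It follows that $\prod_{k\ge3}W_k=1+\cO_z(1/n)$. Since $\ell_2(q)=q(1-q)^{-2}(1+q)^{-1}>0$, we also have $1\le W_2\le e^{\cO_z(1)}$. Finally, $\prod_{k\ge2}g_{k,1}^{\lambda_k}=e^{\cO_z(1)}$. Dividing by $|\cC_\lambda|$ proves the estimate, and the G\"artner--Ellis theorem gives the last claim.
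\end{proof}

\section{Main result}

\subsection{Notation and conventions}

From now on $\tau=21$, so that $\occ=\inv$. The letters $c,c_0,c_1,\dots$ denote small positive constants. These constants, and the implied constants in $\cO(\cdot)$, depend only on $\eta$ unless stated otherwise. For real $\beta$, let $\Prob_{\lambda,\beta}$ be the probability measure on $\cC_\lambda$ proportional to $e^{\beta\inv(w)/n}$, and let $\E_{\lambda,\beta}$ be its expectation.

\subsection{Investigating the rate function}

We begin by evaluating the quantities in Proposition \ref{prop:first}.

\begin{lemma}\label{lem:explicit}
We have $\Lambda_\alpha'(0)=x_\alpha$ and $\Lambda_\alpha''(0)=\sigma_\alpha^2\ge(1-\alpha_1)/36$. With $a=\alpha_1$, the operator $-A$ has the kernel
\[
2(1-a)\Big(x-\frac12\Big)\Big(y-\frac12\Big)+a\sum_{j\ge1}\frac{4\cos(j\pi x)\cos(j\pi y)}{\pi^2j^2}.
\]
For $k\ge2$, the trace $\gamma_k(a)=\tr\big((-A)^k\big)$ is at least $6^{-k}$, with equality when $a=0$.
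\end{lemma}

\begin{proof}
Formula \eqref{eq:f} gives
\[
f(x,y)=(1-a)(x+y-2xy)+a|x-y|,
\]
and $\Lambda_\alpha'(0)=\frac12\int f\rd\mu_0=x_\alpha$. The stated kernel comes from the cosine expansion of $|x-y|$. Write $-A=(1-a)G_0+aG_1$. Both $G_0$ and $G_1$ are positive semidefinite. For the unit vector $\phi=\sqrt{12}\,(x-\frac12)$, we have $G_0=\frac16\phi\otimes\phi$ and $\langle\phi,G_1\phi\rangle=\frac15$. So the largest eigenvalue of $-A$ is at least $\frac16$, which proves the claims on $\gamma_k$. Since $\tr G_1^2=\frac2{45}$, we also get
\[
\tr A^2=\frac{(1-a)^2}{36}+\frac{a(1-a)}{15}+\frac{2a^2}{45}=\frac{5+2a+a^2}{180}.
\]

By \eqref{eq:linear} and Proposition \ref{prop:first}, $\Lambda_\alpha''(0)$ is the limiting variance of $n^{-1/2}\sum_vf(Z_v)$. A fixed point contributes the variance of $f(U,U)$, which is $(1-a)^2/45$. On the other cycles, use the orthogonal decomposition
\[
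f(x,y)=\mathrm{const}+g(x)+g(y)+A(x,y),\qquad g(x)=a\big(x^2-x+\tfrac16\big).
\]
Each point there contributes $a^2/45$ through $2g(U_v)$. It also contributes $\tr A^2$ through $A$, and this amount is doubled in a $2$-cycle. Hence
\[
\Lambda_\alpha''(0)=\frac{a(1-a)}{45}+(1-a+\alpha_2)\tr A^2=\sigma_\alpha^2.\qedhere
\]
\end{proof}

Suppose that $\alpha_1\le1-\eta$. By Proposition \ref{prop:uniform} and Cauchy's estimates, the first three derivatives of $\Lambda_\alpha$ and of $F_\lambda-n\Lambda_{\alpha(\lambda)}$ are $\cO(1)$ on $|z|\le r_0/2$. We fix $c_0\le r_0/4$ such that
\begin{equation}\label{eq:convex}
\operatorname{Re}\Lambda_\alpha''(z)\ge\eta/72\qquad\text{for }|z|\le2c_0.
\end{equation}
For $|u|\le c$, the equation $\Lambda_\alpha'(z)=x_\alpha+u$ then has a real solution $z=u/\sigma_\alpha^2+\cO(u^2)$. By \eqref{eq:legendre},
\begin{equation}\label{eq:localJ}
J_\alpha(x_\alpha+u)=\max_{z\in[-c_0,c_0]}\{z(x_\alpha+u)-\Lambda_\alpha(z)\}=\frac{u^2}{2\sigma_\alpha^2}+\cO(|u|^3).
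\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Taking $\beta=0$ in \eqref{eq:legendre} gives $J_\alpha(x_\alpha)=0$. If $x\ne x_\alpha$, then $J_\alpha(x)\ge zx-\Lambda_\alpha(z)>0$ for a small $z$ of suitable sign. By compactness, some permuton $\mu'$ has $I_\alpha(\mu')=0$ and inversion density $x_\alpha$. Along the segment from any permuton $\mu$ to $\mu'$, the convex function $I_\alpha$ stays at most $I_\alpha(\mu)$, and the inversion density takes every intermediate value. So $J_\alpha$ is monotone on either side of $x_\alpha$.

The upper bound on $\Prob_\lambda[\inv=j]$ follows from Corollary \ref{cor:ldp}. For the lower bound, we claim that for admissible $j$,
\begin{equation}\label{eq:path}
\Prob_\lambda[\inv\le j]\,\Prob_\lambda[\inv\ge j]\le n^2\,\Prob_\lambda[\inv=j].
\end{equation}
Let $g$ be uniform in $S_n$ and independent of $w$. Then $w$ and $gwg^{-1}$ are independent. Write $g$ as a product of at most $\binom n2$ adjacent transpositions, and conjugate $w$ by them one at a time. Given $g$, each permutation along this path is uniform in $\cC_\lambda$, and each step changes $\inv$ by $0$ or $\pm2$. If $\inv(w)\le j\le\inv(gwg^{-1})$, then the path visits the level $j$. A union bound proves \eqref{eq:path}.

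If $x\ne x_\alpha$, one factor on the left of \eqref{eq:path} is $e^{o(n)}$. The other is at least $e^{-nJ_\alpha(x)+o(n)}$, by Corollary \ref{cor:ldp} and continuity at $x$. If $x=x_\alpha$, continuity shows that both factors are $e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In part (2), we have $x_\alpha=x_{\alpha'}$ and $\sigma_\alpha=\sigma_{\alpha'}$. By \eqref{eq:localJ}, the difference $J_{\alpha'}(x_\alpha+u)-J_\alpha(x_\alpha+u)$ lies between the values of $\Lambda_\alpha-\Lambda_{\alpha'}$ at the two maximizers. Both maximizers are $u/\sigma_\alpha^2+\cO(u^2)$, so Proposition \ref{prop:first} and Lemma \ref{lem:explicit} give the formula.

For part (1), suppose that $k$ is the first index with $\alpha_k\ne\alpha_k'$. If $k=1$, then $x_\alpha\ne x_{\alpha'}$, and so $J_{\alpha'}(x_\alpha)>0=J_\alpha(x_\alpha)$. Otherwise $\alpha_1<1$. If $k=2$, then $\sigma_\alpha\ne\sigma_{\alpha'}$ and we apply \eqref{eq:localJ}. If $k\ge3$, we apply part (2). In both cases the two functions differ at $x_\alpha+u$ for every small $u\ne0$.
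\end{proof}

\subsection{Reduction to an estimate on the characteristic function}

Proposition \ref{prop:uniform} controls the characteristic function of $\inv$ at frequencies up to $c_0/n$. The following proposition covers the remaining frequencies.

\begin{proposition}\label{prop:fourier}
There is $b\in(0,c_0]$, depending only on $\eta$, such that
\[
\E_{\lambda,\beta}\big[e^{\ii\theta\inv(w)}\big]=\cO\big(n^{-5/2}\big)
\]
whenever $\alpha_1(\lambda)\le1-\eta$, $|\beta|\le b$ and $c_0/n\le|\theta|\le\pi/2$.
\end{proposition}

We first explain how it completes the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $F=F_\lambda$ and $x=x_\alpha+u$. For large $n$, \eqref{eq:convex} gives $\operatorname{Re}F''\ge\eta n/80$ on $|z|\le2c_0$. Also $F'(0)=nx_\alpha+\cO(1)$. So if $c$ is small enough, there is $\beta\in(-b,b)$ with $F'(\beta)=nx$, and $\beta=\cO(|u|+1/n)$. By the definition of the tilted measure,
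\begin{equation}\label{eq:tilt}
\Prob_\lambda[\inv=j]=e^{F(\beta)-n\beta x}\,\Prob_{\lambda,\beta}[\inv=j].
\end{equation}
The exponent is the minimum of $F(z)-nzx$ over $[-c_0,c_0]$. By \eqref{eq:localJ}, the minimum of $n\Lambda_\alpha(z)-nzx$ is $-nJ_\alpha(x)$, and it is attained at a point of size $\cO(|u|)$. The two functions differ by $\cO(|z|)$, so
\begin{equation}\label{eq:exponent}
F(\beta)-n\beta x=-nJ_\alpha(x)+\cO(|u|+1/n).
\end{equation}

Since $\inv(w)-j$ is always even, Fourier inversion and Proposition \ref{prop:fourier} give
\begin{align*}
\Prob_{\lambda,\beta}[\inv=j]&=\frac1\pi\int_{-\pi/2}^{\pi/2}\E_{\lambda,\beta}\big[e^{\ii\theta(\inv(w)-j)}\big]\rd\theta\\
&=\frac1{\pi n}\int_{-c_0}^{c_0}e^{F(\beta+\ii t)-F(\beta)-\ii tF'(\beta)}\rd t+\cO\big(n^{-5/2}\big).
\end{align*}
The last exponent has real part at most $-\eta nt^2/160$, and it equals $-F''(\beta)t^2/2+\cO(n|t|^3)$. Hence the integrand differs from $e^{-F''(\beta)t^2/2}$ by $\cO(n|t|^3e^{-\eta nt^2/160})$, and
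\[
\Prob_{\lambda,\beta}[\inv=j]=\frac{2+\cO(n^{-1/2})}{n\sqrt{2\pi F''(\beta)}}.
\]
Finally, $F''(\beta)=n\sigma_\alpha^2(1+\cO(|u|+1/n))$. Together with \eqref{eq:tilt} and \eqref{eq:exponent}, this proves the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fourier}}

We will average over conjugations by commuting transpositions, whose length is adapted to the frequency. Extracting independent local changes in this way is a familiar step in combinatorial local limit theorems; see \cite{SS}, for instance. Here the changes must preserve the cycle type, and they must remain available under the tilt.

We may assume that $n$ is large and that $\theta>0$. Put
\[
D=\max\big\{1,\ \min\{\lfloor n/4\rfloor,\lfloor1/(2\theta)\rfloor\}\big\}.
\]
Then $\theta D\ge c_1$ and $\theta(4D-2)\le\pi$. For $1\le i\le n-D$, let $t_i$ be the transposition of $i$ and $i+D$, and let
\[
\Delta_i(w)=\inv(t_iwt_i)-\inv(w).
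\]
Since $t_i$ has $2D-1$ inversions, $|\Delta_i|\le4D-2$.

Conjugation by $t_i$ acts on the diagram of $w$ by exchanging the coordinates $i$ and $i+D$ on both axes. It moves at most four points. All coordinates of these points, before and after the move, lie in the set
\[
\mathcal N_i=\{i,\ i+D,\ w^{\pm1}(i),\ w^{\pm1}(i+D)\}.
\]

\begin{lemma}\label{lem:local}
Let $S$ be the set of coordinates of the points that belong to exactly one of the diagrams of $w$ and $w'$. If $S$ is disjoint from $\{i,i+D\}$, then $|\Delta_i(w)-\Delta_i(w')|\le8|S|$. If $S$ is disjoint from the interval $[i,i+D]$, then $\Delta_i(w)=\Delta_i(w')$.
\end{lemma}

\begin{proof}
Write $\Delta_i$ as a sum over pairs of points, each contributing $0$ or $\pm1$. A pair can contribute only if one of its points is moved by $t_i$ and the other has a coordinate in $[i,i+D]$. Under either hypothesis, the moved points are the same in the two diagrams, and there are at most four of them. At most $2|S|$ points belong to exactly one diagram. Both claims follow.
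\end{proof}

\begin{lemma}\label{lem:good}
There are $c_2,c_3>0$ with the following property. Call $i$ \emph{good} for $w$ if $|\Delta_i(w)|\ge c_2D$. Then, with $\Prob_\lambda$-probability at least $1-e^{-c_3n}$, there are at least $c_2n$ good indices.
\end{lemma}

\begin{proof}
We first show that $\E_\lambda|\Delta_i|\ge cD$. Let $i'=i+D$, and let $\mathcal E$ be the event that
\[
w^{\pm1}(i)\in[1,n/3]\setminus\{i,i'\}\qquad\text{and}\qquad w^{\pm1}(i')\in(2n/3,n]\setminus\{i,i'\}.
\]
On $\mathcal E$, passing from $w$ to $wt_i$ increases $\inv$ by
\[
1+2\,\#\{l:\ i<l<i',\ w(i)<w(l)<w(i')\}.
\]
Passing on to $t_iwt_i$ increases it again, because the value $i$ precedes the value $i'$ in $wt_i$.

Fix $l$ with $i<l<i'$, and write $w=RsR^{-1}$. With probability at least $\eta^3-\cO(1/n)$, none of $R^{-1}(i)$, $R^{-1}(i')$, $R^{-1}(l)$ is fixed by $s$, and no two of them are within two steps of each other along a cycle of $s$. Condition on three such elements. The values $w^{\pm1}(i)$, $w^{\pm1}(i')$, $w(l)$ are then a uniform sample without replacement from $[n]\setminus\{i,i',l\}$. The only exception is that $w(i)=w^{-1}(i)$ if $i$ lies in a $2$-cycle, and likewise for $i'$. Therefore
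\[
\Prob_\lambda\big[\mathcal E,\ w(l)\in(n/3,2n/3]\big]\ge3^{-5}\eta^3-\cO(1/n).
\]
The same argument without $l$ gives this lower bound for $\Prob_\lambda[\mathcal E]$. Summing over $l$ yields $\E_\lambda|\Delta_i|\ge cD$.

Thus $X=D^{-1}\sum_i|\Delta_i|$ has mean at least $cn/2$. Exchanging two entries of $R$ conjugates $w$ by a transposition, and for this change the set $S$ in Lemma \ref{lem:local} has at most six elements. For at most $12$ indices $i$, the pair $\{i,i+D\}$ meets $S$, and $|\Delta_i|$ changes by at most $4D$. For at most $6(D+1)$ further indices, it changes by at most $48$. The others are unaffected. So $X$ changes by at most an absolute constant $C$.

Maurey's inequality \cite{Maurey}, which is Azuma's inequality for the exposure martingale of $R$, gives
\[
\Prob_\lambda[X\le\E_\lambda X-t]\le e^{-t^2/(2C^2n)}.
\]
Hence $X\ge cn/4$ outside an event of probability $e^{-c_3n}$. Each term of $X$ is at most $4$, so the lemma follows.
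\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
Let $b=\min\{c_0,c_3,1\}$. The density of $\Prob_{\lambda,\beta}$ with respect to $\Prob_\lambda$ is at most $e^{|\beta|n/2}$. So the conclusion of Lemma \ref{lem:good} fails with $\Prob_{\lambda,\beta}$-probability at most $e^{-c_3n/2}$.

Let $M=\lceil\log^2n\rceil$, and choose $i_1,\dots,i_M$ uniformly from $[n-D]$, independently of each other and of $w$. Let $\Gamma$ be the group generated by those $t_{i_a}$ whose pair $\{i_a,i_a+D\}$ is disjoint from the other $M-1$ pairs. These generators commute, and $\Gamma$ does not depend on $w$. Put $\zeta=\beta/n+\ii\theta$ and
\[
\chi=\frac{\sum_{\gamma\in\Gamma}e^{\zeta\inv(\gamma w\gamma)}}{\sum_{\gamma\in\Gamma}e^{\beta\inv(\gamma w\gamma)/n}}.
\]
This is the conditional expectation of $e^{\ii\theta\inv}$ given the indices and the $\Gamma$-orbit of $w$. As $|\chi|\le1$, it suffices to show that $\chi=\cO(n^{-5/2})$ outside an event of probability $\cO(n^{-3})$.

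\smallskip\noindent\textbf{Step 1: Discarding conflicts.} Fix a permutation $w$ with at least $c_2n$ good indices. Define
\[
\mathcal Q_i=\begin{cases}[i,i+D],&D\le\sqrt n,\\ \{i,i+D\},&D>\sqrt n.\end{cases}
\]
Say that distinct $a,a'\in[M]$ \textit{conflict} if $\mathcal Q_{i_a}$ meets $\mathcal N_{i_{a'}}$ or $\mathcal Q_{i_{a'}}$ meets $\mathcal N_{i_a}$. Each set $\mathcal N_i$ has at most six elements, and each integer lies in at most six of these sets. So, given $i_a$, a conflict with $a'$ has probability $\cO(n^{-1/2})$.

If $14$ or more labels are involved in conflicts, the conflict graph contains a forest with seven edges. This has probability $\cO(M^{14}n^{-7/2})$. By Chernoff's bound, at least $c_2M/2$ of the $i_a$ are good, except with probability $e^{-cM}$. Thus, outside an event of probability $\cO(n^{-3})$, the set
\[
\mathcal B=\{a:\ i_a\text{ is good and }a\text{ is in no conflict}\}
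\]
has at least $c_2M/3$ elements. We assume this from now on.

\smallskip\noindent\textbf{Step 2: Expanding the inversion number.} Every $t_{i_a}$ with $a\in\mathcal B$ is a generator of $\Gamma$. It is enough to bound the ratio defining $\chi$ separately on each coset of the subgroup that they generate. Fix a product $\gamma'$ of the other generators, and put $w'=\gamma'w\gamma'$. For $\epsilon\in\{0,1\}^{\mathcal B}$, let $w^\epsilon$ be the conjugate of $w'$ by $\prod_{a\in\mathcal B}t_{i_a}^{\epsilon_a}$. Write $\Delta_a$ for $\Delta_{i_a}(w)$, and define $V$ by
\[
\inv(w^\epsilon)=\inv(w')+\sum_{a\in\mathcal B}\epsilon_a\Delta_a+V(\epsilon).
\]

Since the labels in $\mathcal B$ are in no conflict, each point of the diagram of $w'$ is moved by at most one $t_{i_a}$ with $a\in\mathcal B$. Inversions are counted by pairs of points, so $V$ is a multilinear polynomial of degree at most $2$, and $V(0)=0$.

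For $a\in\mathcal B$, conjugation by generators other than $t_{i_a}$ only alters points whose coordinates lie in $\bigcup_{a'\ne a}\mathcal N_{i_{a'}}$. This set is disjoint from $\mathcal Q_{i_a}$, so Lemma \ref{lem:local} applies. If $D\le\sqrt n$, it shows that $V=0$. If $D>\sqrt n$, it shows that the linear coefficients of $V$ are $\cO(M)$ and the quadratic coefficients are $\cO(1)$. In this second case $\theta\le1/(2D)$, so that $|\zeta|\le n^{-1/2}$. In both cases, the absolute values of the coefficients of $\zeta V$ sum to $\cO(M^2n^{-1/2})$.

\smallskip\noindent\textbf{Step 3: Factoring the average.} Under $\E_*$, let the $\epsilon_a$ be independent Bernoulli variables with means $p_a$, where $p_a/(1-p_a)=e^{\beta\Delta_a/n}$. Since $|\beta\Delta_a|\le n$, we have $p_a\in[\frac14,\frac34]$. The ratio on our coset has absolute value
\begin{equation}\label{eq:ratio}
\frac{\big|\E_*\big[e^{\ii\theta\sum_a\epsilon_a\Delta_a}e^{\zeta V(\epsilon)}\big]\big|}{\E_*\big[e^{\beta V(\epsilon)/n}\big]},
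\end{equation}
and the denominator is at least $\frac12$. For $a\in\mathcal B$, we have $c_1c_2\le|\theta\Delta_a|\le\pi$, and therefore
\[
\big|\E_*e^{\ii\theta\epsilon_a\Delta_a}\big|^2=1-2p_a(1-p_a)\big(1-\cos(\theta\Delta_a)\big)\le e^{-2c_4}.
\]

Replace $e^{\zeta V}$ by its Taylor polynomial of degree $5$ in $\zeta V$. The error is $\cO(M^{12}n^{-3})$. The result is a polynomial in $\epsilon$ whose coefficients have absolute values summing to $\cO(1)$, and each of its monomials involves at most ten variables. For each monomial, the expectation in the numerator factors over $a$ and is at most $e^{-c_4(|\mathcal B|-10)}$ in absolute value. Hence \eqref{eq:ratio} is
\[
\cO\big(e^{-c_2c_4M/3}+M^{12}n^{-3}\big)=\cO\big(n^{-5/2}\big),
\]
as required.
\end{proof}

\section{Discussion of possible extensions}

\begin{enumerate}[label={\arabic*.},leftmargin=*,itemsep=0.5em]
\item We have proved that $\Lambda_\alpha$ is analytic only near the origin, and this is one reason for the restriction $|u|\le c$ in Theorem \ref{thm:main}(2). For inversions and $\alpha=0$, the product formula for $\sum_{w\in S_n}q^{\inv(w)}$ shows that it is analytic on all of $\bR$. We do not know whether some cycle densities produce a phase transition.

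\item Propositions \ref{prop:uniform} and \ref{prop:first} hold for every classical pattern. They show that $k$-cycles affect the $k$th Taylor coefficient of $\Lambda_\alpha$, for $k\ge2$, exactly when $\tr A^k\ne0$. A local theorem for longer patterns would need a replacement for Proposition \ref{prop:fourier}, since one adjacent transposition can change their counts by a power of $n$.

\item The estimate in Theorem \ref{thm:main}(2) is uniform in $\lambda$, so it can be summed over unions of conjugacy classes, as is done for the central limit theorem in \cite{KimLee2}. By Theorem \ref{thm:rigid}, however, prescribing the number of fixed points is no longer enough to determine the answer.

\item Theorem \ref{thm:rigid} recovers the cycle densities from the distribution of inversions in the limit. It is natural to ask whether the polynomial $\sum_{w\in\cC_\lambda}q^{\inv(w)}$ determines $\lambda$ for each fixed $n$.
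\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BDMW} J.~Borga, S.~Das, S.~Mukherjee, and P.~Winkler, \emph{Large deviation principle for random permutations}, arXiv:2206.04660.

\bibitem{Loth} J.~Campion Loth, M.~Levet, K.~Liu, E.~N.~Stucky, S.~Sundaram, and M.~Yin, \emph{Permutation statistics in conjugacy classes of the symmetric group}, arXiv:2301.00898.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{DMP} P.~Diaconis, M.~McGrath, and J.~Pitman, \emph{Riffle shuffles, cycles, and descents}, Combinatorica \textbf{15} (1995), 11--29.

\bibitem{Dubach} V.~Dubach, \emph{A geometric approach to conjugation-invariant random permutations}, arXiv:2402.10116.

\bibitem{Edelman} P.~H.~Edelman, \emph{On inversions and cycles in permutations}, European J. Combin. \textbf{8} (1987), 269--279.

\bibitem{FK} V.~F\'eray and M.~S.~Kammoun, \emph{Asymptotic normality of pattern counts in conjugacy classes}, arXiv:2312.08756.

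\bibitem{FMN} V.~F\'eray, P.-L.~M\'eliot, and A.~Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016.

\bibitem{Fulman} J.~Fulman, \emph{The distribution of descents in fixed conjugacy classes of the symmetric groups}, J. Combin. Theory Ser. A \textbf{84} (1998), 171--180.

\bibitem{GR} I.~M.~Gessel and C.~Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{GP} A.~Gladkich and R.~Peled, \emph{On the cycle structure of Mallows permutations}, Ann. Probab. \textbf{46} (2018), 1114--1169.

\bibitem{GK} A.~Guionnet and M.~S.~Kammoun, \emph{About universality of large deviation principles for conjugacy invariant permutations}, arXiv:2312.00402.

\bibitem{HR} Z.~Hamaker and B.~Rhoades, \emph{Characters of local and regular permutation statistics}, arXiv:2206.06567.

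\bibitem{KKRW} R.~Kenyon, D.~Kr\'al', C.~Radin, and P.~Winkler, \emph{Permutations with fixed pattern densities}, Random Structures Algorithms \textbf{56} (2020), 220--250.

\bibitem{KimLee1} G.~B.~Kim and S.~Lee, \emph{Central limit theorem for descents in conjugacy classes of $S_n$}, J. Combin. Theory Ser. A \textbf{169} (2020), 105123.

\bibitem{KimLee2} G.~B.~Kim and S.~Lee, \emph{A central limit theorem for descents and major indices in fixed conjugacy classes of $S_n$}, arXiv preprint, November 2018.

\bibitem{Maurey} B.~Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A679--A681.

\bibitem{Mukherjee} S.~Mukherjee, \emph{Estimation in exponential families on permutations}, Ann. Statist. \textbf{44} (2016), 853--875.

\bibitem{Richter} W.~Richter, \emph{Local limit theorems for large deviations}, Theory Probab. Appl. \textbf{2} (1957), 206--220.

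\bibitem{SS} A.~Sah and M.~Sawhney, \emph{Local limit theorems for subgraph counts}, J. London Math. Soc. \textbf{105} (2022), 950--1011.

\bibitem{Trashorras} J.~Trashorras, \emph{Large deviations for symmetrised empirical measures}, J. Theoret. Probab. \textbf{21} (2008), 397--412.

\end{thebibliography}

\end{document}
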